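\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,bm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\bm A}
\newcommand{\bD}{\bm D}
\newcommand{\bI}{\bm I}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\s}{\mathfrak s}
\newcommand{\ii}{\mathbf i}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Moments of the diagonally inhomogeneous \MakeLowercase{$q$}-Hahn model via contiguous relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Korotkikh's contour integral formula for the joint $q$-moments of the colored height functions of the $q$-Hahn vertex model with row, column and diagonal parameters. The original argument extracts two explicit local relations from Yang-Baxter equations and then matches their coefficients. We instead let the row parameter of a single vertex vary, and observe that both sides of the formula obey the same first order $q$-difference equations in this parameter. For the moments this is a termwise identity between the weights. For the integrals it comes from applying a Demazure-Lusztig operator to a linear function. Comparing leading coefficients shows that a polynomial solution of these equations is unique, so the solution never has to be computed.
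\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introSect}

\subsection{Overview} Much of what is known about integrable models in the KPZ class rests on contour integral formulas for $q$-moments. For the $q$-Hahn particle system of Povolotsky \cite{Pov13} such formulas were found by Corwin \cite{Cor14}, using the duality method of \cite{BCS12}, and they led to the solution of the Beta polymer \cite{BC15}. Versions with row and column parameters, and then with the colored weights of \cite{KMMO16}, were obtained by fusion in \cite{BP16}, \cite{BW20}, \cite{BK20}.

Korotkikh \cite{Kor21} discovered that the colored $q$-Hahn model admits a third family of parameters, placed on the diagonals of the lattice. The main theorem of \cite{Kor21} is the moment formula in this generality, and the shift-invariance and the polymer asymptotics in that paper are derived from it. To our knowledge the original proof is the only one available. It follows the scheme of \cite{BK20}: the moments and the integrals are shown to satisfy one and the same \emph{local relation} at each vertex. Most of the work goes into the two derivations of this relation. For the moments it is extracted from the Yang-Baxter equation for fused weights, after an analytic continuation in the occupation numbers. For the integrals one evaluates two-column partition functions of the higher spin six-vertex model and applies the deformed Yang-Baxter equation of \cite{BK21}.

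In this note we replace both derivations by an elementary argument, which shows that the two local relations have equal coefficients without finding them. The resulting proof of the moment formula is self-contained and uses no Yang-Baxter equation for vertex weights, no auxiliary vertex model and no analytic continuation. We do not revisit the applications given in \cite{Kor21}.

\subsection{Main result: the integral expression for $q$-moments}\label{mainSub} Fix $q\in(0,1)$, a number of colors $n$, a size $N$ and a composition $\bI=(I_1,\dots,I_n)$ with $|\bI|=N$. Let $\mu_0,\dots,\mu_N$, $\kappa_1,\dots,\kappa_N$ and $\lambda_1,\dots,\lambda_N$ be real numbers such that\footnote{The condition $\kappa_j>0$, which makes the weights below nonnegative, is left implicit in \cite{Kor21}. See Remark \ref{paramRem}.}
\[
\lambda_d<\kappa_j<\mu_i,\qquad \kappa_j>0\qquad\text{for all } i,j,d.
\]
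The model is a random family of colored up-right paths on the grid $\{1,\dots,N\}^2$. It is built row by row from the bottom, and from left to right within each row.
\begin{itemize}
\item No paths enter from the bottom. Along the edge $(0,j)\to(1,j)$ there enter $b_j$ paths, where the $b_j$ are independent and
\begin{equation}\label{boundaryLaw}
\mathbb P(b_j=b)=(\kappa/\mu)^b\,\frac{(\lambda/\kappa;q)_b}{(q;q)_b}\,\frac{(\kappa/\mu;q)_\infty}{(\lambda/\mu;q)_\infty},\qquad (\lambda,\kappa,\mu)=(\lambda_j,\kappa_j,\mu_0).
\end{equation}
The paths entering the first $I_1$ rows have color $1$, those entering the next $I_2$ rows have color $2$, and so on. Thus the color of row $j$ is at least $c$ exactly when $j>I_{<c}$.
\item Paths that reach a vertex $(i,j)$ from the left leave it upwards. Suppose that $A_c$ paths of each color $c$ reach it from below. Then $D_c\le A_c$ of them leave to the right, and the others upwards, with probability
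\begin{equation}\label{vertexLaw}
(\kappa/\mu)^{|\bD|}\frac{(\kappa/\mu;q)_{|\bA|-|\bD|}(\lambda/\kappa;q)_{|\bD|}}{(\lambda/\mu;q)_{|\bA|}}\,q^{\sum_{c<c'}D_c(A_{c'}-D_{c'})}\prod_{c=1}^n\binom{A_c}{D_c}_q,\qquad (\lambda,\kappa,\mu)=(\lambda_{j-i},\kappa_j,\mu_i).
\end{equation}
\end{itemize}
A path never makes two horizontal steps in a row, so it can reach $(i,j)$ from below only if $j>i$. The values $\lambda_d$ with $d\le0$ are therefore irrelevant, and we set them to $0$.

For integers $0\le x,y\le N$ and $c\ge0$, the \emph{height function} $H_c(x,y)$ is the number of paths of color $\ge c$ on the edges $(x,j)\to(x+1,j)$ with $1\le j\le y$. In \cite{Kor21} it is denoted by $h_{\ge c}^{(x+1/2,\,y+1/2)}$. Put
\begin{equation}\label{fg}
f_{x,y}(w)=\frac{\prod_{j=1}^{y}(1-\kappa_jw)}{\prod_{i=0}^{x}(1-\mu_iw)\prod_{d=1}^{y-x}(1-\lambda_dw)},\qquad g_c(w)=\prod_{j=1}^{I_{<c}}\frac{1-\lambda_jw}{1-\kappa_jw}.
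\end{equation}
Let $\Gamma_1,\dots,\Gamma_k$ be contours, each a union of simple closed curves forming the positively oriented boundary of a bounded region, such that
\begin{itemize}
\item all $\mu_i^{-1}$ and $\kappa_j^{-1}$ lie inside every $\Gamma_a$, while $0$ and all finite $\lambda_d^{-1}$ lie outside;
\item for $a<b$, the closed regions bounded by $\Gamma_a$ and $q\Gamma_a$ lie inside $\Gamma_b$.
\end{itemize}
Suitable circles will do. Finally, with $\s_i$ denoting the exchange of $w_i$ and $w_{i+1}$, the Demazure-Lusztig operators are
\[
T_i=q+\frac{w_{i+1}-qw_i}{w_{i+1}-w_i}(\s_i-1).
\]
They satisfy the braid relations, so $T_\tau=T_{i_1}\cdots T_{i_l}$ is well defined for a reduced word $\tau=\sigma_{i_1}\cdots\sigma_{i_l}$.

\begin{theo}[{\cite[Theorem 4.2]{Kor21}}; Theorem \ref{wordTheo} in the text]\label{mainTheo}
For integers $0\le x_1\le\dots\le x_k\le N$, $N\ge y_1\ge\dots\ge y_k\ge0$, $0\le c_1\le\dots\le c_k$ and any $\tau\in S_k$,
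\begin{multline*}
\E\left[\prod_{a=1}^kq^{H_{c_{\tau^{-1}(a)}}(x_a,y_a)}\right]=\frac{(-1)^kq^{\frac{k(k-1)}2-l(\tau)}}{(2\pi\ii)^k}\oint_{\Gamma_1}\cdots\oint_{\Gamma_k}\prod_{a<b}\frac{w_b-w_a}{w_b-qw_a}\\
\times T_\tau\left(\prod_{a=1}^kg_{c_a}(w_a)\right)\prod_{a=1}^kf_{x_a,y_a}(w_a)\frac{dw_a}{w_a}.
\end{multline*}
\end{theo}

The additional hypothesis $x_a\le y_a$ of \cite[Theorem 4.2]{Kor21} will not be needed. The case $\bI=(1,\dots,1)$, with $N$ large, is \cite[Theorem 1.1]{Kor21}.\footnote{We quote the numbering of the arXiv version. The contours are those of Theorem 4.2 there; the introduction of \cite{Kor21} omits the requirement that they enclose the points $\kappa_j^{-1}$.}

Here is the idea of the proof. Suppose that $r$ of the points $(x_a,y_a)$ coincide with $(x,y)$. We wish to trade each of them for one of the points $(x-1,y-1)$, $(x,y-1)$. We replace the row parameter of the vertex $(x,y)$ by a variable $t$, and move the points \emph{one at a time}, starting from the smallest color. Each move is governed by a pair of contiguous relations, which connect the values at $t$ and $qt$. These relations are easy to check for the moments and for the integrals, and they have at most one polynomial solution. The diagonal parameters require no special treatment: the local argument sees only the three numbers $\lambda,\kappa,\mu$ of one vertex.

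The contiguous relations and their use are the new part of the proof. The induction over the points and the two facts about contour integrals in Section \ref{intSub} come from \cite{BW18}, \cite{BK20}, \cite{Kor21}, and we prove them again in the form we need. As in \cite{Cor14}, we regard the left boundary as a column of vertices with infinitely many incoming paths. This removes the separate inductive evaluation of the boundary integrals in \cite[Proposition 4.7]{Kor21}.

\subsection{Layout of the paper} Section \ref{prelimSect} lists elementary properties of the weights and of the operators $T_i$. Section \ref{localSect} introduces the contiguous relations and deduces both local relations from them. Theorem \ref{mainTheo} is proved in Section \ref{momentSect}.

\subsection{Notation} A composition is a vector $\bA\in\mathbb Z_{\ge0}^n$. We write $|\bA|=\sum_iA_i$, $A_{\ge c}=\sum_{i\ge c}A_i$ and $A_{<c}=\sum_{i<c}A_i$. The simple transpositions in $S_k$ are $\sigma_i$, the length of $\tau$ is $l(\tau)$, and permutations act on words by $\tau.\bc=(c_{\tau^{-1}(1)},\dots,c_{\tau^{-1}(k)})$. Empty products are equal to $1$. Besides the usual symbols $(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$ and $\binom md_q=\frac{(q;q)_m}{(q;q)_d(q;q)_{m-d}}$, we use
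\[
[\alpha,\beta]_m=\prod_{i=0}^{m-1}(\alpha-\beta q^i).
\]
Directly from the definition,
\begin{equation}\label{shift}
[\alpha,\beta]_{m+m'}=[\alpha,\beta]_m\,[\alpha,q^m\beta]_{m'},\qquad [q\alpha,q\beta]_m=q^m[\alpha,\beta]_m.
\end{equation}

\section{Vertex weights and Demazure-Lusztig operators}\label{prelimSect}
The facts in this section are standard. Here and in Section \ref{localSect} we fix real numbers $\lambda<\kappa<\mu$ with $\kappa>0$. In particular,
\begin{equation}\label{nonres}
\mu\ne q^m\lambda\qquad\text{for all } m\ge0.
\end{equation}

\subsection{Vertex weights.} For compositions $\bD\le\bA$ consider the polynomial in $t$
\[
W_t(\bD\mid\bA)=\frac{[t,\lambda]_{|\bD|}\,[\mu,t]_{|\bA|-|\bD|}}{[\mu,\lambda]_{|\bA|}}\;q^{\sum_{c<c'}D_c(A_{c'}-D_{c'})}\prod_{c}\binom{A_c}{D_c}_q.
\]
Its value at $t=\kappa$ is the probability \eqref{vertexLaw}.

\begin{lem}\label{forgetLem}
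Let $\bA',\bD'$ be obtained from $\bA,\bD$ by deleting the smallest color. Then
\[
\sum_{D_1=0}^{A_1}W_t(\bD\mid\bA)=W_t(\bD'\mid\bA').
\]
In particular, $\sum_{\bD}W_t(\bD\mid\bA)=1$ for all $t$.
\end{lem}
\begin{proof}
We use the $q$-Chu-Vandermonde identity
\[
\sum_{d=0}^m\binom md_q[t,\lambda]_d\,[\mu,t]_{m-d}=[\mu,\lambda]_m.
\]
To check it by induction, multiply the $d$th term by $\mu-\lambda q^m=(\mu-tq^{m-d})+q^{m-d}(t-\lambda q^d)$ and apply the $q$-Pascal rule. Now put $t'=q^{|\bA'|-|\bD'|}t$ and $\lambda'=q^{|\bA'|}\lambda$. By \eqref{shift},
\[
W_t(\bD\mid\bA)=W_t(\bD'\mid\bA')\binom{A_1}{D_1}_q\frac{[t',\lambda']_{D_1}[\mu,t']_{A_1-D_1}}{[\mu,\lambda']_{A_1}},
\]
and it remains to sum over $D_1$.
\end{proof}

\subsection{Demazure-Lusztig operators.} It is convenient to rescale the operators, setting
\[
R_i=q^{-1}T_i=1+\frac{w_{i+1}-qw_i}{q(w_{i+1}-w_i)}(\s_i-1),\qquad R_\tau=q^{-l(\tau)}T_\tau.
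\]
The following properties can be read off from this formula.
\begin{itemize}
\item[(R1)] $R_i$ fixes every function symmetric in $w_i,w_{i+1}$, and commutes with multiplication by it.
\item[(R2)] For each $d$, $R_i$ preserves the space of polynomials of degree at most $d$ in each variable.
\item[(R3)] $R_i(1-qtw_i)=1-tw_{i+1}$.
\item[(R4)] $R_iF$ and $\s_iF$ agree at $w_{i+1}=0$, for any rational function $F$ regular at the origin.
\end{itemize}

\section{Local relations}\label{localSect}
We first describe a system of $q$-difference equations and prove a uniqueness statement for it. Each of the two local relations is then obtained by exhibiting a solution. Throughout the section $r\ge1$ is fixed.

\subsection{Contiguous relations.} Let $\ve=(\ve_1,\dots,\ve_s)$ range over binary words of length $0\le s\le r$. We write $\varnothing$ for the empty word, $|\ve|$ for the number of ones in $\ve$, and $\ve0$, $\ve1$ for the two extensions of $\ve$ by one letter. In the application, $\ve$ records where the first $s$ of the $r$ coinciding points have been moved.

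A family of polynomials $\Phi_\ve(t)$ is called a \emph{solution} if $\Phi_\ve$ is constant for every word of length $r$, and for every shorter word there is a polynomial $\Psi_\ve$ such that
\begin{equation}\label{contig}
\begin{aligned}
\mu\,\Phi_\ve(t)-t\,\Phi_{\ve1}(t)&=(\mu-t)\,\Psi_\ve(t),\\
qt\,\Phi_{\ve0}(qt)-\lambda\,\Phi_\ve(qt)&=(qt-\lambda)\,\Psi_\ve(t).
\end{aligned}
\end{equation}

\begin{lem}\label{uniqueLem}
There are numbers $C_\ve$, $\ve\in\{0,1\}^r$, depending only on $q,r,\lambda,\kappa,\mu$, such that every solution satisfies
\[
\Phi_\varnothing(\kappa)=\sum_{\ve\in\{0,1\}^r}C_\ve\,\Phi_\ve.
\]
\end{lem}
\begin{proof}
Suppose that $\Phi_{\ve0}=\Phi_{\ve1}=0$. Eliminating $\Phi_\ve$ from \eqref{contig} gives
\[
\lambda(\mu-qt)\,\Psi_\ve(qt)=\mu(\lambda-qt)\,\Psi_\ve(t).
\]
If $\Psi_\ve$ were nonzero of degree $m$, the leading coefficients would give $q^m\lambda=\mu$, contrary to \eqref{nonres}. So $\Psi_\ve=0$, and then $\Phi_\ve=0$.

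By descending induction on the length of $\ve$, a solution vanishes once its $2^r$ entries indexed by $\{0,1\}^r$ vanish. Solutions form a vector space, so the linear functional $\Phi\mapsto\Phi_\varnothing(\kappa)$ is a linear combination of these entries.
\end{proof}

We fix such numbers $C_\ve$ for the rest of the section.

\subsection{Local relation for the $q$-moments.}

\begin{prop}\label{probProp}
For any colors $c_1\le\dots\le c_r$ and any composition $\bA$,
\[
\sum_{\bD}W_\kappa(\bD\mid\bA)\prod_{a=1}^rq^{D_{\ge c_a}}=\sum_{\ve\in\{0,1\}^r}C_\ve\prod_{a=1}^rq^{\ve_aA_{\ge c_a}}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{uniqueLem} it suffices to show that the polynomials
\[
\Phi_{(\ve_1,\dots,\ve_s)}(t)=\prod_{a\le s}q^{\ve_aA_{\ge c_a}}\cdot\sum_{\bD}W_t(\bD\mid\bA)\prod_{a>s}q^{D_{\ge c_a}}
\]
form a solution. For $s=r$ they are constant by Lemma \ref{forgetLem}.

Let $s<r$ and $c=c_{s+1}$. In $\Phi_\ve$, $\Phi_{\ve1}$ and $\Phi_{\ve0}$ the product over $a$ inside the sum involves only colors $\ge c$, so Lemma \ref{forgetLem} allows us to sum out the smaller colors. Writing $A=A_{\ge c}$, $D=D_{\ge c}$ and $u_D(t)=[t,\lambda]_D[\mu,t]_{A-D}$, we get
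\[
\Phi_\ve=\sum K\,q^Du_D,\qquad \Phi_{\ve1}=\sum K\,q^Au_D,\qquad \Phi_{\ve0}=\sum K\,u_D.
\]
Here the sums run over $(D_i)_{i\ge c}$, and the coefficient $K=K((D_i)_{i\ge c})$ is the same in all three and does not depend on $t$. Put $v_D(t)=[qt,q\lambda]_D[\mu,qt]_{A-D}$. By \eqref{shift},
\begin{alignat*}{2}
(\mu q^D-tq^A)\,u_D(t)&=q^D[t,\lambda]_D\,[\mu,t]_{A-D+1}&&=(\mu-t)\,v_D(t),\\
(qt-\lambda q^D)\,u_D(qt)&=[qt,\lambda]_{D+1}\,[\mu,qt]_{A-D}&&=(qt-\lambda)\,v_D(t).
\end{alignat*}
Thus \eqref{contig} holds term by term, with $\Psi_\ve=\sum K\,v_D$.
\end{proof}

\begin{cor}\label{boundaryCor}
If $b$ has the law \eqref{boundaryLaw} with parameters $(\lambda,\kappa,\mu)$, then $\E[q^{rb}]=C_{(0,\dots,0)}$.
\end{cor}
\begin{proof}
Apply Proposition \ref{probProp} with a single color, $c_1=\dots=c_r=1$ and $\bA=(M)$, and let $M\to\infty$. The right-hand side tends to $C_{(0,\dots,0)}$. On the left, the weights $W_\kappa(b\mid M)\in[0,1]$ converge to \eqref{boundaryLaw}, and the terms are dominated by $q^{rb}$.
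\end{proof}

\subsection{Local relation for the integrands.} Suppose that for every word $\bd=(d_1,\dots,d_r)$ of colors we are given a linear functional $\Lambda_\bd$ on $\mathbb C[w_1,\dots,w_r]$, and that
\begin{equation}\label{exchange}
\Lambda_{\sigma_i.\bd}(P)=\Lambda_\bd(R_iP)\qquad\text{whenever } d_i\le d_{i+1}.
\end{equation}
For a word $\bc$ of length $r$ and $\ve\in\{0,1\}^r$, let $\bc^\ve$ be the word listing first the $c_a$ with $\ve_a=1$ and then the $c_a$ with $\ve_a=0$, each group in its original order.

\begin{prop}\label{ratProp}
If $c_1\le\dots\le c_r$, then
\[
\Lambda_\bc\left(\prod_{a=1}^r(1-\kappa w_a)\right)=\sum_{\ve\in\{0,1\}^r}C_\ve\,\Lambda_{\bc^\ve}\left(\prod_{a\le|\ve|}(1-\mu w_a)\prod_{a>|\ve|}(1-\lambda w_a)\right).
\]
\end{prop}
\begin{proof}
We encode the values of the functionals by words in formal letters $L_d(t)$:
\[
\Lambda\big[L_{d_1}(t_1)\cdots L_{d_r}(t_r)\big]:=\Lambda_{(d_1,\dots,d_r)}\left(\prod_{a=1}^r(1-t_aw_a)\right).
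\]
This expression is affine in each $t_a$. By \eqref{exchange}, (R1) and (R3), adjacent letters inside $\Lambda[\,\cdot\,]$ obey the rules
\begin{equation}\label{rules}
L_d(t)L_c(t)=L_c(t)L_d(t),\qquad L_d(qt)L_c(0)=L_c(0)L_d(t)\qquad(c\le d).
\end{equation}
For $\ve$ of length $s$, let $Y$ be the product of the $L_{c_a}(\mu)$ over $a\le s$ with $\ve_a=1$, and let $X$ be the product of the $L_{c_a}(\lambda)$ over $a\le s$ with $\ve_a=0$. By the first rule, the order within $X$ and within $Y$ is immaterial. In view of Lemma \ref{uniqueLem}, it suffices to show that the polynomials
\[
\Phi_\ve(t)=\Lambda\big[Y\,L_{c_{s+1}}(t)\cdots L_{c_r}(t)\,X\big]
\]
form a solution. They are constant for $s=r$.

For $s<r$, put $c=c_{s+1}$ and $Z(t)=L_{c_{s+2}}(t)\cdots L_{c_r}(t)$. All colors in $Z$ are at least $c$, so the second rule gives two expressions for one polynomial:
\[
\Psi_\ve(t):=\Lambda\big[Y\,L_c(0)\,Z(t)\,X\big]=\Lambda\big[Y\,Z(qt)\,L_c(0)\,X\big].
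\]
Substitute $(\mu-t)L_c(0)=\mu L_c(t)-tL_c(\mu)$ into the first expression, and $(qt-\lambda)L_c(0)=qtL_c(\lambda)-\lambda L_c(qt)$ into the second. Since $Z(qt)L_c(qt)=L_c(qt)Z(qt)$, this gives precisely the two relations \eqref{contig}.
\end{proof}

\begin{rem}
Propositions \ref{probProp} and \ref{ratProp} take the place of \cite[Corollary 3.3 and Proposition 3.7]{Kor21}, where the coefficients are found explicitly and are again $q$-Hahn weights. In that explicit form, the first relation is the identity behind the $q$-Hahn duality; see \cite[Proposition 1.2]{Cor14} for one color and \cite[Section 6]{Kua17} for the multi-species duality. The second is a colored relative of the noncommutative binomial formula of \cite{Pov13}. The closest elementary argument we know is Barraquand's proof \cite{Bar14} of the one-color identity, which also rests on uniqueness for a recurrence. That recurrence is in the occupation numbers, and it concerns only the probabilistic side.
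\end{rem}

\section{$q$-moments of the height functions}\label{momentSect}
We return to the setting of Section \ref{mainSub}. After restating the theorem for arbitrary words of colors, we prove two facts about the integrals and then run the induction.

\subsection{The integral expression for words of colors.} Given a word $\bc\in\mathbb Z_{\ge0}^k$, let $\bc^+$ be its weakly increasing rearrangement, choose $\tau$ with $\tau.\bc^+=\bc$, and set
\[
G_\bc=R_\tau\left(\prod_{a=1}^kg_{c_a^+}(w_a)\right).
\]

\begin{lem}\label{GLem}
The function $G_\bc$ does not depend on the choice of $\tau$, and has the following properties.
\begin{itemize}
\item[(a)] If $c_i\le c_{i+1}$, then $G_{\sigma_i.\bc}=R_iG_\bc$.
\item[(b)] If $c_k$ is a largest letter of $\bc$, then $G_\bc=G_{(c_1,\dots,c_{k-1})}\cdot g_{c_k}(w_k)$.
\item[(c)] If $I_{<c_a}<y\le N$ for all $a$, then $G_\bc\prod_{a=1}^k\prod_{j<y}(1-\kappa_jw_a)$ is a polynomial.
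\end{itemize}
\end{lem}
\begin{proof}
Let $\tau_0$ be the choice of $\tau$ that keeps equal letters in their order. Any other choice is $\tau_0\pi$, where $\pi$ stabilizes $\bc^+$ and $l(\tau_0\pi)=l(\tau_0)+l(\pi)$. By (R1), $R_\pi$ fixes $\prod_ag_{c_a^+}(w_a)$, so both choices give the same function. In (a) we have $\tau_0^{-1}(i)<\tau_0^{-1}(i+1)$, whence $R_{\sigma_i\tau_0}=R_iR_{\tau_0}$. In (b) we have $\tau_0(k)=k$. Part (c) follows from (R1) and (R2), because the multiplier is symmetric.
\end{proof}

Call a function \emph{admissible} if it is a polynomial in $w_1,\dots,w_k$ divided by a product of factors $1-\nu w_a$, where each $\nu$ is one of the parameters $\mu_i,\kappa_j,\lambda_d$. The denominator can always be made symmetric, so the operators $R_i$ preserve admissibility. For admissible $F,G$ put
\[
\langle G,F\rangle_k=\frac{(-1)^kq^{\frac{k(k-1)}2}}{(2\pi\ii)^k}\oint_{\Gamma_1}\cdots\oint_{\Gamma_k}\Delta\cdot GF\prod_{a=1}^k\frac{dw_a}{w_a},\qquad \Delta=\prod_{a<b}\frac{w_b-w_a}{w_b-qw_a}.
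\]
A sequence $\bp$ of points $p_a=(x_a,y_a)\in\{0,\dots,N\}^2$ is \emph{ordered} if $x_1\le\dots\le x_k$ and $y_1\ge\dots\ge y_k$. Define
\[
\cE(\bp,\bc)=\E\left[\prod_{a=1}^kq^{H_{c_a}(p_a)}\right],\qquad \cI(\bp,\bc)=\left\langle G_\bc,\ \prod_{a=1}^kf_{p_a}(w_a)\right\rangle_k.
\]
Theorem \ref{mainTheo} is the following statement, applied to the word $\tau.\bc$.

\begin{theo}\label{wordTheo}
For every ordered sequence $\bp$ and every word $\bc$ of the same length, $\cE(\bp,\bc)=\cI(\bp,\bc)$.
\end{theo}

\subsection{Two integral computations.}\label{intSub} The first is the self-adjointness of the Demazure-Lusztig operators, \emph{cf.} \cite[Proposition 8.1.3]{BW18}.

\begin{prop}\label{adjProp}
For admissible $F,G$ we have $\langle R_iG,F\rangle_k=\langle G,R_iF\rangle_k$. Consequently,
\begin{equation}\label{intExchange}
\langle G_{\sigma_i.\bc},F\rangle_k=\langle G_\bc,R_iF\rangle_k\qquad\text{whenever } c_i\le c_{i+1}.
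\end{equation}
\end{prop}
\begin{proof}
Up to a constant factor, the difference of the two pairings is the integral of
\[
\Delta\cdot\frac{w_{i+1}-qw_i}{w_{i+1}-w_i}\,\big(F\,\s_iG-G\,\s_iF\big)\prod_{a=1}^k\frac{dw_a}{w_a}.
\]
The fraction cancels the factor of $\Delta$ indexed by $(i,i+1)$. The rest of $\Delta$ is symmetric in $w_i,w_{i+1}$, so the integrand is antisymmetric in these variables. Consider its possible poles in $w_i$. Those at $\mu_j^{-1}$, $\kappa_j^{-1}$ and $qw_a$ with $a<i$ lie inside both $\Gamma_i$ and $\Gamma_{i+1}$. Those at $0$, $\lambda_d^{-1}$ and $q^{-1}w_b$ with $b>i+1$ lie outside both. Hence $w_i$ may be integrated over $\Gamma_{i+1}$, and the integral vanishes by antisymmetry. Now \eqref{intExchange} follows from Lemma \ref{GLem}(a).
\end{proof}

The second removes a color that enters the grid above all the points, \emph{cf.} \cite[Lemma 4.2.1]{BK20} and \cite[Proposition 4.6]{Kor21}.

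\begin{prop}\label{removeProp}
Let $c=c_m$ be a largest letter of $\bc$, and suppose that $y_a\le I_{<c}$ for all $a$. Then $\cI(\bp,\bc)=\cI(\widehat\bp,\widehat\bc)$, where the hat denotes deletion of the $m$th entry.
\end{prop}
\begin{proof}
Let $F=\prod_af_{p_a}(w_a)$ and $\widetilde F=R_{k-1}\cdots R_{m+1}R_mF$. Moving $c$ to the end of the word by \eqref{intExchange} and applying Lemma \ref{GLem}(b), we obtain
\[
\cI(\bp,\bc)=\big\langle G_{\widehat\bc}(w_1,\dots,w_{k-1})\,g_c(w_k),\ \widetilde F\big\rangle_k.
\]
We integrate over $w_k$ first. For $y\le I_{<c}$ we have
\[
g_c(w)f_{x,y}(w)=\frac{\prod_{d=\max(y-x,0)+1}^{I_{<c}}(1-\lambda_dw)}{\prod_{i=0}^x(1-\mu_iw)\prod_{j=y+1}^{I_{<c}}(1-\kappa_jw)},
\]
and the numerator has smaller degree than the denominator. So, with $Q(w)=\prod_{i=0}^N(1-\mu_iw)\prod_{j=1}^N(1-\kappa_jw)$, the product $F\prod_aQ(w_a)g_c(w_a)$ is a polynomial of degree less than $\deg Q$ in each variable. By (R1) and (R2), the same holds with $\widetilde F$ in place of $F$. Therefore $g_c(w_k)\widetilde F$, as a function of $w_k$, is holomorphic outside $\Gamma_k$ and vanishes at infinity. The factor $\Delta$ is also holomorphic outside $\Gamma_k$, and is bounded at infinity. Thus the integral over $w_k$ is $-2\pi\ii$ times the residue at $w_k=0$.

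At $w_k=0$ we have $g_c(w_k)=1$, and the factors of $\Delta$ containing $w_k$ give $q^{-(k-1)}$. This turns the normalization of $\langle\cdot,\cdot\rangle_k$ into that of $\langle\cdot,\cdot\rangle_{k-1}$. Finally, repeated use of (R4) gives
\[
\widetilde F(w_1,\dots,w_{k-1},0)=F(w_1,\dots,w_{m-1},0,w_m,\dots,w_{k-1}).
\]
Since $f_{p_m}(0)=1$, this is the product of the functions $f$ associated with $\widehat\bp$.
\end{proof}

\subsection{Proof of Theorem \ref{wordTheo}.} We use induction on $k+y_1+\dots+y_k$. For $k=0$ both sides equal $1$, so let $k\ge1$.

\medskip
{\bfseries Step 1.} Suppose that $y_1\le I_{<c_m}$, where $c_m$ is a largest letter of $\bc$. Paths of color $\ge c_m$ enter above row $y_1\ge y_m$, so $H_{c_m}(p_m)=0$ and $\cE(\bp,\bc)=\cE(\widehat\bp,\widehat\bc)$. Proposition \ref{removeProp} and the induction hypothesis settle this case.

\medskip
{\bfseries Step 2.} From now on $y:=y_1$ exceeds $I_{<c_a}$ for all $a$; in particular $y\ge1$. Let $(x,y)$ be the rightmost of the points $p_a$ in row $y$, and let $m+1,\dots,m+r$ be the indices at which it occurs. We call these indices the \emph{block}. Permuting the colors within the block changes neither $\cE$ nor, by \eqref{intExchange} and (R1), $\cI$. So we may assume that $c_{m+1}\le\dots\le c_{m+r}$. Let $C_\ve$ be the numbers from Lemma \ref{uniqueLem} for
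\[
(\lambda,\kappa,\mu)=(\lambda_{y-x},\kappa_y,\mu_x).
\]
For $\ve\in\{0,1\}^r$ define $(\bp^\ve,\bc^\ve)$ by changing the block as follows. Its first $|\ve|$ points become $(x-1,y-1)$, its other points become $(x,y-1)$, and its colors are rearranged as in Proposition \ref{ratProp}. The points before the block have $x_a\le x-1$ and the points after it have $y_a\le y-1$. Hence $\bp^\ve$ is ordered and is covered by the induction hypothesis, unless $x=0$ and $|\ve|>0$. In that exceptional case we still define $\cI(\bp^\ve,\bc^\ve)$, using \eqref{fg} for $f_{-1,y-1}$.

By \eqref{fg} and our convention that $\lambda_d=0$ for $d\le0$, there is a function $f$ such that
\[
f_{x,y}=(1-\kappa w)f,\qquad f_{x-1,y-1}=(1-\mu w)f,\qquad f_{x,y-1}=(1-\lambda w)f.
\]
Let $F_0$ be the product of $f(w_a)$ over the block and of $f_{p_a}(w_a)$ over the other indices. It is symmetric in the variables of the block. So, by \eqref{intExchange} and (R1), the functionals
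\[
\Lambda_\bd(P)=\big\langle G_{(c_1,\dots,c_m,\,d_1,\dots,d_r,\,c_{m+r+1},\dots,c_k)},\ P(w_{m+1},\dots,w_{m+r})\,F_0\big\rangle_k
\]
satisfy \eqref{exchange}. Proposition \ref{ratProp} now reads
\begin{equation}\label{intRec}
\cI(\bp,\bc)=\sum_{\ve\in\{0,1\}^r}C_\ve\,\cI(\bp^\ve,\bc^\ve).
\end{equation}

\medskip
{\bfseries Step 3.} Suppose that $x\ge1$. Let $\bA$ and $\bD$ describe the paths that enter the vertex $(x,y)$ from below and leave it to the right. Counting paths in column $x$, we find
\[
H_c(x,y)=H_c(x,y-1)+D_{\ge c},\qquad H_c(x-1,y-1)=H_c(x,y-1)+A_{\ge c}.
\]
Condition on everything sampled before this vertex. This determines $\bA$, the values $H_c(x,y-1)$ and the heights at all points outside the block, while $\bD$ has the law $W_\kappa(\,\cdot\mid\bA)$. By Proposition \ref{probProp}, the conditional expectation of $\prod_{a=1}^rq^{H_{c_{m+a}}(x,y)}$ is
\[
\sum_{\ve\in\{0,1\}^r}C_\ve\prod_{a=1}^rq^{H_{c_{m+a}}(x-\ve_a,\,y-1)}.
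\]
Hence $\cE(\bp,\bc)=\sum_\ve C_\ve\,\cE(\bp^\ve,\bc^\ve)$. Comparison with \eqref{intRec} and the induction hypothesis settle this case.

\medskip
{\bfseries Step 4.} Suppose that $x=0$, so that $m=0$. Since $y>I_{<c_a}$, the color of row $y$ is at least $c_a$, and $H_{c_a}(0,y)=H_{c_a}(0,y-1)+b_y$. The variable $b_y$ is independent of the rows below $y$. Writing $\mathbf 0=(0,\dots,0)$, we get from Corollary \ref{boundaryCor}
\[
\cE(\bp,\bc)=C_{\mathbf 0}\,\cE(\bp^{\mathbf 0},\bc^{\mathbf 0}).
\]
It remains to see that the terms of \eqref{intRec} with $\ve\ne\mathbf 0$ vanish. In such a term the variable $w_1$ carries the factor
\[
f_{-1,y-1}(w_1)=\frac{\prod_{j<y}(1-\kappa_jw_1)}{\prod_{d=1}^{y}(1-\lambda_dw_1)}.
\]
By Lemma \ref{GLem}(c), its numerator cancels all poles of $G_{\bc^\ve}$ in $w_1$. The remaining possible poles $0$, $\lambda_d^{-1}$ and $q^{-1}w_b$ with $b>1$ lie outside $\Gamma_1$, so the integral over $w_1$ is zero. This completes the induction. \qed

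\begin{rem}\label{paramRem}
The inequalities on the parameters were used only to ensure that \eqref{boundaryLaw} and \eqref{vertexLaw} are probability distributions, that the $\mu_i$ and $\kappa_j$ are nonzero, that \eqref{nonres} holds and that the contours exist. The proof applies unchanged to any real parameters with these properties.
\end{rem}

\end{document}
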